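\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sJ}{\mathsf{J}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{\bf Universality of Single-Material Metamaterials\\ and the Perfect Lens}
\author{Claude}
\date{Autonomous unpublished manuscript}
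\maketitle

\begin{abstract}
The electromagnetic responses that can be obtained at a fixed frequency by structuring one lossless non-magnetic material are determined. For the three dimensional Maxwell system we show that every lossless reciprocal scatterer is a limit, in operator norm, of bodies that lie in the same region and are made from any one material of negative permittivity other than $-1$. The same holds for positive dielectrics of unbounded contrast, and it fails for each fixed positive permittivity. When the size of the body is not restricted, one dielectric of arbitrarily weak contrast reproduces every such response. In particular, double negative bodies, the flat perfect lens, and the magnifying superlens can be imitated to any accuracy using either a single metal or ordinary glass.
\end{abstract}

\section{Introduction}

A metamaterial owes its electromagnetic behavior to the geometry in which ordinary materials are arranged. The most sought after behavior is that of a double negative medium, whose permittivity and permeability are both negative \cite{Veselago}. A slab with $\epsilon=\mu=-1$ restores evanescent as well as propagating waves and so forms a perfect image \cite{Pendry}. Spherical versions of this lens magnify \cite{RamakrishnaPendry}, and Nguyen \cite{Nguyen} has proved that they magnify arbitrary objects. These works take the double negative medium as given.

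A second line of work derives such media from non-magnetic constituents. Chen and Lipton \cite{ChenLipton} combine plasmonic rods with high dielectric rods and prove that the resulting crystal carries Bloch waves governed by double negative effective properties. In three dimensions artificial magnetism is derived for split rings in \cite{BouchitteSchweizer,LiptonSchweizer} and for dielectric resonators in \cite{BBF}, and a negative index is obtained in \cite{LamaczSchweizer}. Clusters of dielectric-plasmonic dimers are treated in \cite{CGS}. Milton \cite{Milton} laminates metamaterials on separated scales to reach any real pair of tensors $\epsilon$, $\mu$ at one frequency. Each of these constructions relies on a constituent whose permittivity or conductivity is infinite or tends to infinity. Two basic questions remain:
\begin{enumerate}
\item Which responses, whether or not they are described by an effective $\epsilon$ and $\mu$, can be produced from a given material at a given frequency?
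\item Does any structure made from non-magnetic materials act as a perfect lens, and which materials does this require?
\end{enumerate}

We answer both questions for the fields outside the structure. The structures considered are smooth bounded sets $P\subset\R^3$, filled with one isotropic material of real permittivity $\epsilon_P$ and surrounded by vacuum. The permeability is one everywhere. Lengths are measured in units of $c/\omega$, so that the electric field solves
\begin{equation}\label{maxwell}
\curl\curl E=\epsilon E,\qquad \epsilon=\begin{cases}\epsilon_P&\text{in }P,\\ 1&\text{outside }P.\end{cases}
\end{equation}
Every such structure obeys reciprocity and conservation of energy. Theorem \ref{main} shows that for any fixed $\epsilon_P<0$, $\epsilon_P\neq-1$, there is no further constraint, even when $P$ is confined to a prescribed region. Thus one lossless Drude metal below its plasma frequency is universal, with no help from a high dielectric phase. Positive dielectrics are universal in a prescribed region if and only if their contrast is unbounded. Theorem \ref{glass} shows that size can replace contrast: if $P$ may be large, then any fixed $\epsilon_P>1$ is universal. It follows that a perfect lens requires neither a negative index nor a negative permittivity nor high contrast, see Corollaries \ref{flat} and \ref{magnify}.

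These are existence theorems at a single frequency. They give no bound on the complexity of the structures, on their bandwidth, or on the loss they tolerate.

The construction uses nested spherical shells. Far from the origin all multipoles propagate almost alike, but a cavity between two Bragg mirrors amplifies the small differences between them. We show that sequences of such cavities generate every symplectic transformation of finitely many multipoles. The infinitely many remaining multipoles may resonate. We do not estimate these resonances, and avoid them instead by averaging over a small change of the permittivity. Homogenization then reduces the structure to a single material.

The first question belongs to the program of Camar-Eddine and Seppecher \cite{CES1,CES2}, who found all limits of static conducting and elastic media. Milton and Seppecher \cite{MiltonSeppecher} took it up for Maxwell's equations at a fixed frequency. They characterized, formally, the response matrices of circuits whose components have zero or infinite $\epsilon$ and $\mu$. Idealized optical components are known to realize any unitary map of finitely many propagating modes \cite{Reck,Morizur}, and finitely many far field data are prescribed by a perturbative method in \cite{BCN}. Amplification of evanescent waves by dielectric waveguides is proposed in \cite{TsangPsaltis}. Whether perfect imaging is possible with positive refraction has been debated for Maxwell's fish eye \cite{Leonhardt,Blaikie}.

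Several of our tools have earlier sources. The use of multilayers to enhance diffraction underlies the spaceplate \cite{Reshef}. Separating modes by polynomials generated from Lie brackets is a device of ensemble control \cite{LiKhaneja}. The averaging argument is the fractional moment bound of localization theory \cite{AENSS}. Homogenization with sign changing coefficients under a uniform invertibility bound appears in \cite{BunoiuRamdani}.

\section{Background, scattering operators, and universality}
\label{background}

In this section we define the response of a scatterer and state the two main theorems. We write $(f,g)=\int f\cdot g$ without complex conjugation, and transposes refer to this pairing. Set $\cL=\curl\curl-1$. Solutions of $\cL u=0$ are real analytic and are called {\em vacuum fields}. The outgoing solution of $\cL E=J$ is $G_0J=(I+\nabla\dv)(\frac{e^{i|x|}}{4\pi|x|}*J)$, and we put $\Gamma=\im G_0$. On $L^2$ of a bounded set
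\begin{equation}\label{split}
G_0=-\mathbb{P}+\mathcal{K},
\end{equation}
where $\mathbb{P}$ is the orthogonal projection of $L^2(\R^3)$ onto gradients and $\mathcal{K}$ is compact. For a smooth bounded domain $\Omega$ with outer normal $\n$, Green's formula reads
\begin{equation}\label{green}
\int_\Omega(\cL E\cdot F-E\cdot\cL F)=[E,F]_{\partial\Omega}:=\int_{\partial\Omega}\big(E\cdot(\curl F\times\n)-F\cdot(\curl E\times\n)\big).
\end{equation}

With $r=|x|$ and $\n=x/r$, the {\em Cauchy data} of $E$ at radius $r$ are the tangent fields on the unit sphere
\[
e=rE_{\rm tan}(r\n),\qquad p=r\curl E(r\n)\times\n .
\]
On this sphere $[E,F]=\int_{S^2}(e_E\cdot p_F-p_E\cdot e_F)$, which is independent of $r$ for vacuum fields. Let $X_\alpha$ be the real orthonormal vector spherical harmonics. They are multiples of $\nabla_SY$ and $\n\times\nabla_SY$, with $Y$ a spherical harmonic of degree $\ell\ge1$. To each belong a real entire vacuum field $j_\alpha$ and a real vacuum field $y_\alpha$ singular at the origin. We normalize them so that, for suitable phases $\phi_\alpha$ and up to $O(1/r)$, their Cauchy data are
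\begin{equation}\label{asym}
(\sin(r-\phi_\alpha),\cos(r-\phi_\alpha))X_\alpha\quad\text{and}\quad(\cos(r-\phi_\alpha),-\sin(r-\phi_\alpha))X_\alpha .
\end{equation}
Then $h_\alpha=y_\alpha+ij_\alpha$ is outgoing, $[y_\alpha,j_\beta]=\delta_{\alpha\beta}$, $[j_\alpha,j_\beta]=[y_\alpha,y_\beta]=0$, and \cite{ColtonKress}
\begin{equation}\label{addition}
G_0(x,x')=\sum_\alpha h_\alpha(x)\otimes j_\alpha(x')\ \text{ for }|x|>|x'|,\qquad \Gamma=\sum_\alpha j_\alpha\otimes j_\alpha\geq0 .
\end{equation}

Let $U$ be a bounded open set and let $\cH(U)$ be the Hilbert space of vacuum fields in $L^2(U)$. Consider any linear scatterer occupying a compact set $Q\subset U$. To each incident field $u\in\cH(U)$ it assigns, continuously, an outgoing vacuum field $\Phi_u$ in $\R^3\setminus Q$. Take $\zeta\in C_c^\infty(U)$ equal to one near $Q$ and put $J_u=\cL((1-\zeta)\Phi_u)$. The {\em scattering operator} $T$ on $\cH(U)$ is defined by $(Tu,v)=(J_u,v)$. It is compact, and $\Phi_u=G_0Tu$ outside $\overline U$. For the total fields $E_u=u+\Phi_u$ and $\operatorname{supp}\zeta\subset\Omega\Subset U$, formula \eqref{green} gives
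\[
[E_u,E_v]_{\partial\Omega}=(Tu,v)-(Tv,u),\quad
[E_u,\overline{E_u}]_{\partial\Omega}=2i\big(\im(Tu,\bar u)-(\Gamma Tu,\overline{Tu})\big).
\]
The first bracket vanishes when the scatterer is reciprocal, and the second when it is lossless. The lossless reciprocal scatterers in $U$ are therefore described by the norm closed set
\begin{equation}\label{class}
\cT(U)=\{T\text{ compact on }\cH(U):\ T^T=T,\quad T-\overline T=2i\,\overline T\,\Gamma\,T\}.
\end{equation}
It contains the response of every lossless double negative, chiral, or nonlocal reciprocal medium whose scattering problem is well posed.

Let $\epsilon$ be a bounded symmetric permittivity with $\chi=\epsilon-I$ compactly supported in $U$. We call $\epsilon$ {\em regular} if $I-G_0\chi$ is invertible on $L^2(U)$. Its scattering operator is then
\[
(T_\epsilon u,v)=(\chi E,v),\qquad E=u+G_0\chi E,
\]
and $T_\epsilon\in\cT(U)$ when $\epsilon$ is real. A {\em body} of permittivity $\epsilon_P$ is a smooth bounded open set $P$, not necessarily connected, for which the permittivity in \eqref{maxwell} is regular. We write $T_P$ for its scattering operator.

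\begin{theorem}\label{main}
Let $U\subset\R^3$ be bounded, open, and connected.
\begin{itemize}
\item[(a)] Fix $\epsilon_P<0$ with $\epsilon_P\ne-1$. The operators $T_P$ of bodies $P\Subset U$ of permittivity $\epsilon_P$ are norm dense in $\cT(U)$.
\item[(b)] The operators $T_P$ of bodies $P\Subset U$, with $\epsilon_P$ ranging over $(1,\infty)$, are norm dense in $\cT(U)$.
\item[(c)] For any fixed $\epsilon_P>0$ they are not dense.
\end{itemize}
\end{theorem}

To compare scatterers that occupy different regions we use the fields they produce. Let $D$ be a compact set disjoint from $\overline U$, in which sources and detectors are placed. For $T\in\cT(U)$ define the Green operator $G$ on $L^2(D)$, the far field map $\cF:L^2(D)\to\ell^2$, and the scattering matrix $S$ on $\ell^2$ by
\[
G=G_0+G_0TG_0,\quad (\cF\varphi)_\alpha=(\varphi+TG_0\varphi,j_\alpha),\quad S_{\alpha\beta}=\delta_{\alpha\beta}+2i(Tj_\beta,j_\alpha).
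\]
They depend continuously on $T$. By \eqref{class}, $S$ is symmetric and unitary, and
\begin{equation}\label{optical}
\im G=\cF^*\cF .
\end{equation}
The total field in $D$ produced by the incident wave $\sum g_\alpha j_\alpha$ is $\cF^Tg$.

\begin{theorem}\label{glass}
Fix $\epsilon_P>1$. Let $T\in\cT(U)$, and let $D$ be a compact set with connected complement that is disjoint from $\overline U$. There are bodies $P_n$ of permittivity $\epsilon_P$, lying outside the ball of radius $n$, such that $G_n\to G$ and $\cF_n\to\cF$ in norm and $S_n\to S$ strongly.
\end{theorem}

\noindent Both theorems are established in section \ref{synthesis}, using sections \ref{shells}--\ref{single}.

\section{Attainable Green functions and perfect lenses}
\label{lenses}

We now describe the attainable fields without reference to a target scatterer. Let $D$ be compact with connected complement, and let $O$ be a neighborhood of $D$. Call a kernel $G$ a {\em passive reciprocal Green function} on $O$ if $G-G_0$ is smooth and symmetric on $O\times O$, is a vacuum field in each variable, and $\im G$ is a positive semidefinite kernel. The Green function of any body away from $O$ has these properties. The converse is proved in section \ref{synthesis}.

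\begin{theorem}\label{greens}
Every passive reciprocal Green function is a norm limit on $L^2(D)$ of Green operators of bodies. These may be taken to be of any one of the following kinds:
\begin{itemize}
\item bodies of a given permittivity $\epsilon_P<0$, $\epsilon_P\neq-1$, inside a given ball disjoint from $D$;
\item bodies of large positive permittivity inside such a ball;
\item bodies of a given permittivity $\epsilon_P>1$.
\end{itemize}
Every symmetric unitary operator on $\ell^2$ is a strong limit of scattering matrices of bodies of each of these kinds.
\end{theorem}

The ideal lens $0<x_3<d$ of \cite{Pendry} reflects nothing and translates the transmitted field, with all its evanescent components, by $2d$. It images the plane $x_3=-d/2$ onto the plane $x_3=3d/2$.

\begin{corollary}\label{flat}
Let $D_1\subset\{x_3<-d/2\}$ and $D_2\subset\{x_3>3d/2\}$ be closed boxes and let $\eta>0$. There is a body of each of the three kinds such that the field $E$ of every current $\varphi\in L^2(D_1)$ satisfies
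\[
\|E-G_0\varphi\|_{L^2(D_1)}+\|E-(G_0\varphi)(\cdot-2d\,\mathbf e_3)\|_{L^2(D_2)}\le\eta\|\varphi\| .
\]
Bodies of the first two kinds can be placed inside the slab $0<x_3<d$.
\end{corollary}

\begin{proof}
Put $\pi x=x$ near $D_1$ and $\pi x=x-2d\,\mathbf e_3$ near $D_2$. The sets $\pi D_1$ and $\pi D_2$ are disjoint, so $G_0(\pi x,\pi x')$ is a passive reciprocal Green function near $D_1\cup D_2$.
\end{proof}

Next fix a magnification $m>1$ and a radius $r_0$. An {\em object} is a bounded scalar permittivity $\epsilon_O$, with real part bounded below by a positive constant, that equals one outside $D=\overline B_{r_0/2}$. As in \cite{Nguyen}, its {\em magnified copy} is the ball $B_{mr_0}$ with permittivity $\epsilon_O(x/m)/m$ and permeability $1/m$.

\begin{corollary}\label{magnify}
Fix $\epsilon_P>1$. There are bodies $P_n$ of permittivity $\epsilon_P$, lying outside $B_n$ and independent of the object, with the following property. For every object whose magnified copy has a uniquely solvable scattering problem, the scattering matrix of the object together with $P_n$ converges strongly to that of the magnified copy.
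\end{corollary}

\begin{proof}
Define an ideal scatterer in $r_0\le r\le mr_0$ by requiring the total field to have the same Cauchy data at the radii $r_0$ and $mr_0$. The substitution $E\mapsto E(\cdot/m)/m$ in the inner ball turns this into the transmission problem for the ball $B_{mr_0}$ with $\epsilon=\mu=1/m$, which is well posed. The brackets over the two spheres agree, so the ideal scatterer defines some $T\in\cT(U)$ with $U=\{2r_0/3<r<2mr_0\}$. Let $P_n$ be given by Theorem \ref{glass}.

The same substitution turns the ideal scatterer with the object inside into the magnified copy. Put $\chi_O=\epsilon_O-1$. By \eqref{split} the operator $I-G\chi_O$ is Fredholm of index zero on $L^2(D)$, and by hypothesis it is injective. The scattering matrix of the magnified copy is therefore
\[
S+2i\,\cF\chi_O(I-G\chi_O)^{-1}\cF^T .
\]
For large $n$ the object together with $P_n$ is described by the same formula with $S_n,\cF_n,G_n$, and the corollary follows.
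\end{proof}

\section{Transfer matrices of dielectric shells}
\label{shells}

In this section we show that dielectric shells realize all symplectic transformations of finitely many multipoles.

For $\epsilon_P>1$ let $\cM(\epsilon_P)$ be the set of effective tensors of mixtures of the isotropic phases $1$ and $\epsilon_P$, in all proportions. We use the following classical facts, due to Murat and Tartar and to Lurie and Cherkaev, see \cite[Chapters 1 and 2]{Allaire}. The set $\cM(\epsilon_P)$ contains $sI$ for $1\le s\le\epsilon_P$, and $sI$ is an interior point among symmetric matrices for $1<s<\epsilon_P$. Mixtures of its elements again belong to it. Every measurable field with values in $\cM(\epsilon_P)$ is an $H$-limit of fields taking only the values $1$ and $\epsilon_P$.

A {\em design} is a real permittivity $\epsilon$ together with a bounded, compactly supported weight $w\ge0$, such that $w>0$ wherever $\epsilon\neq I$ and $\epsilon+twI\in\cM(\epsilon_P)$ for $0\le t\le1$. The {\em cost} of a trial field $E$ is defined by
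\begin{equation}\label{costdef}
\cost(E)^2=\int\big(w|E|^2+w^{-1}|f|^2\big),\qquad f=\curl\curl E-\epsilon E .
\end{equation}
The residual $f$ is required to vanish where $w=0$. Section \ref{exact} shows that trial fields of small cost can stand in for exact solutions.

Let $\cV_L$ be the real span of the $X_\alpha$ of degree at most $L$, let $\Pi_L$ be the orthogonal projection onto it, and put $\mathcal X_L=\cV_L\times\cV_L$. Let $\Lambda_1$ multiply $\nabla_SY$ by $\ell(\ell+1)$ and annihilate $\n\times\nabla_SY$. Let $\Lambda_2$ do the reverse, and set $\Lambda=\Lambda_1+\Lambda_2$. A {\em pattern} is a real symmetric matrix $q(\n)$ with polynomial entries and $q\n=0$ on $S^2$. Polynomial tangent fields are finite combinations of the $X_\alpha$, so $q\cV_L\subset\cV_{L'}$ for some $L'\geq L$.

Suppose that $\epsilon=\nu^2I-q/r^2$ in a layer, with constant index $\nu$. We have $r\curl F\times\n=\partial_r(rF_{\rm tan})-\nabla_S(F\cdot\n)$ and $r\,\n\cdot\curl F=\dv_S(F\times\n)$. Hence the field $E=e/r+(\dv_Sp)\,\n/(\nu r)^2$ has Cauchy data $(e,p)$ and tangential residual $f$ when
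\begin{equation}\label{ode}
e'=p-\frac{\Lambda_1p}{\nu^2r^2},\qquad p'=-\nu^2e+\frac{(\Lambda_2+q)e}{r^2}-rf .
\end{equation}
Layers are joined by continuity of $(e,p)$. If $f$ and the terms in $r^{-2}$ are dropped, a layer of thickness $\theta/\nu$ has the {\em planar} transfer matrix
\[
\mathsf A_\nu(\theta)=\begin{pmatrix}\cos\theta&\nu^{-1}\sin\theta\\-\nu\sin\theta&\cos\theta\end{pmatrix}.
\]

Fix $\epsilon_P>1$. A linear map $M:\mathcal X_L\to\mathcal X_{L'}$ is {\em attainable} if for each $\delta>0$ and all sufficiently large $R$ the following holds. There are a radius $R'\in R+2\pi\mathbb N$ with $R'\le(1+\delta)R$, a design on $R<r<R'$, and trial fields $E_\xi$ depending linearly on $\xi\in\mathcal X_L$, such that $E_\xi$ has Cauchy data $\xi$ at $R$ and $M\xi$ at $R'$, and $\cost(E_\xi)\le\delta|\xi|$. An operator on $\bigcup_L\mathcal X_L$ is attainable if its restriction to each $\mathcal X_L$ is. Nesting of shells shows that products of attainable maps are attainable.

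Small errors in the Cauchy data are removed by a {\em joining layer}. Let $u$ and $v$ be vacuum fields in a layer of fixed thickness, whose Cauchy data lie in $\mathcal X_{L'}$, are $O(1)$, and differ by $O(\delta)$. Take $\epsilon=I$, $w=\delta$, and $E=(1-\zeta)u+\zeta v$, with a radial cutoff $\zeta$ rising from zero to one. The residual is $O(\delta)$ in $L^2$, so $\cost(E)=O(\delta^{1/2})$. This is uniform for radii bounded away from zero.

A vacuum layer of thickness $2\pi$ has transfer matrix $I+O(R^{-2})$, and we may append it as a joining layer. So in the definition of attainability it suffices that the outer data lie in a fixed space $\mathcal X_{L'}$ and within $\delta|\xi|$ of $M\xi$. In particular, limits of attainable maps $\mathcal X_L\to\mathcal X_{L'}$ are attainable.

\begin{lemma}\label{planar}
Every matrix in $SL_2(\R)$, acting on the pair $(e,p)$, is attainable.
\end{lemma}

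\begin{proof}
We use indices from a fixed compact interval in $(1,\sqrt{\epsilon_P})$. For two distinct indices the generators of the periodic groups $\mathsf A_\nu$ generate the Lie algebra $\mathfrak{sl}_2$. Thus the given matrix is a finite product of matrices $\mathsf A_\nu(\theta)$ with $\theta>0$. Layers with $\theta=2\pi$ do not change the product, and their thicknesses $2\pi/\nu$ fill an interval. A bounded number of them brings the total thickness into $2\pi\mathbb N$. Place this stack at radius $R$ and solve \eqref{ode} with $q=0$ and $f=0$. The transfer matrix is correct up to $O(R^{-2})$, and a small constant weight gives a small cost.
\end{proof}

Put $\sN=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$, so that $\exp(\sN\otimes A)$ is the shear $(e,p)\mapsto(e,p+Ae)$.

\begin{lemma}\label{cavity}
For every $s>0$ and every pattern $q$, the shear $\exp(\sN\otimes s(\Lambda+q))$ is attainable.
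\end{lemma}

\begin{proof}
Fix $L$, $\delta$, an index $\nu$ as above, and $L'\ge L$ with $q\cV_L\subset\cV_{L'}$. Choose $H=\delta R/2+O(1)$ in $(2\pi/\nu)\mathbb N$, and define the gain $m$ by
\[
m^2\big(R^{-1}-(R+H)^{-1}\big)=2s .
\]
Then $m^2$ is of order $R$. A pair of quarter wave layers has the planar matrix $-\diag(\nu_1/\nu_2,\nu_2/\nu_1)$. Hence a mirror of $O(\log R)$ such pairs, with indices in the fixed interval, has the planar matrix $\diag(m,m^{-1})$.

The design consists of this mirror, then a cavity of thickness $H$ with $\epsilon=\nu^2I-q/r^2$, then a mirror with planar matrix $\diag(m^{-1},m)$. A bounded number of full wave layers adjusts the total thickness. We take $w=R^{-3}$. For large $R$ this is a design, because $\nu^2I$ is interior to $\cM(\epsilon_P)$.

Let $\Psi(r)\in SL_2(\R)$ be the planar transfer matrix from $R$ to $r$. Then $\Psi(R')=I$, and $\Psi^{\pm1}=O(m)$. Solve \eqref{ode} in $\mathcal X_{L'}$ with initial data $\xi=(\xi_1,\xi_2)\in\mathcal X_L$, $|\xi|=1$, omitting $f$ and replacing $q$ by $\Pi_{L'}q$. Writing $(e,p)=\Psi z$ gives
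\[
z'=r^{-2}\Psi^{-1}B\Psi z,\qquad B=\begin{pmatrix}0&-\Lambda_1/\nu(r)^2\\ \Lambda_2+\Pi_{L'}q&0\end{pmatrix},
\]
where $q$ is absent outside the cavity. There the coefficient is $O(1/R)$ on a set of length $O(\log R)$. In the cavity $\Psi=\mathsf A_\nu(\theta)\diag(m,m^{-1})$ with $\theta'=\nu$, and
\[
\Psi^{-1}B\Psi=m^2\,\sN\otimes\big(\Lambda_1\sin^2\theta+(\Lambda_2+\Pi_{L'}q)\cos^2\theta\big)+O(1).
\]
The coefficient is thus a strictly lower triangular term of $L^1$ norm $O(1)$, plus a remainder of $L^1$ norm $O(R^{-1}\log R)$. Over the cavity the integrals of $m^2r^{-2}\sin^2\theta$ and $m^2r^{-2}\cos^2\theta$ tend to $s$. Gronwall's inequality gives
\[
z_1(r)=\xi_1+O(R^{-1}\log R),\quad z_2(r)=O(1),\quad z_2(R')=\xi_2+s(\Lambda+q)\xi_1+o(1).
\]
So the outer data converge to the required ones.

The residual is confined to the cavity, where $rf=r^{-2}(I-\Pi_{L'})\,q\,(I-\Pi_L)e$. Since $e=mz_1\cos\theta+(\nu m)^{-1}z_2\sin\theta$, we have $(I-\Pi_L)e=O(R^{-1/2}\log R)$. Therefore
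\[
\|f\|_{L^2}^2=O(R^{-4}\log^2R),\qquad\|E\|_{L^2}^2=O(m^2R)=O(R^2),
\]
and $\cost(E)^2=O(R^{-1}\log^2R)$.
\end{proof}

\begin{theorem}\label{symplectic}
Every symplectic map of $\mathcal X_L$ is attainable.
\end{theorem}

\begin{proof}
The automorphisms of $\mathcal X_L$ that are attainable together with their inverses form a closed group. Let $\mathfrak g_L$ be its Lie algebra. It contains $\mathfrak{sl}_2\otimes I$ by Lemma \ref{planar}.

\noindent Step I. {\em Separation of the degrees.}

For $s\ge0$ the map $\exp(s\sN\otimes\Lambda)$ is attainable, and so is its conjugate $\exp(-s\sN^T\otimes\Lambda)$. By the Lie product formula, $\exp(s(\sN-\sN^T)\otimes\Lambda)$ is attainable for $s\ge0$. This family is periodic in $s$, since $\Lambda$ has integer eigenvalues. Hence $(\sN-\sN^T)\otimes\Lambda\in\mathfrak g_L$.

As $\mathfrak{sl}_2$ is simple, taking brackets gives $\mathfrak{sl}_2\otimes\Lambda\subset\mathfrak g_L$, and then $\mathfrak{sl}_2\otimes\Lambda^k\subset\mathfrak g_L$ for all $k$. By polynomial interpolation, an operator that acts on each degree by its own matrix in $SL_2(\R)$ is attainable.

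\noindent Step II. {\em Compression of patterns.}

By Step I and Lemma \ref{cavity}, $\exp(\sN\otimes q)=\exp(-\sN\otimes\Lambda)\exp(\sN\otimes(\Lambda+q))$ is attainable. Put $g=\Pi_L+\tau(I-\Pi_L)$ with $\tau>0$. Step I shows that
\[
\diag(g^{-1},g)\exp(\sN\otimes q)\diag(g,g^{-1})=\exp(\sN\otimes gqg)
\]
is attainable. Restrict to $\mathcal X_L$ and let $\tau\to0$. Since $q$ is arbitrary, $\sN\otimes\Pi_Lq\Pi_L\in\mathfrak g_L$.

\noindent Step III. {\em Generation of all shears.}

Let $\mathfrak a$ be the space of symmetric operators $A$ on $\cV_L$ with $\sN\otimes A\in\mathfrak g_L$. The commutator identity
\[
[\sN\otimes A,[\sN^T\otimes I,\sN\otimes A']]=\sN\otimes(AA'+A'A)
\]
shows that $\mathfrak a$ is closed under the symmetrized product. For a unit tangent vector $\mathbf t$ at $\n_0\in S^2$, let $k\in\cV_L$ represent the functional $e\mapsto\mathbf t\cdot e(\n_0)$. Letting patterns concentrate at $\n_0$ gives $k\otimes k\in\mathfrak a$. Hence $(k,k')(k\otimes k'+k'\otimes k)\in\mathfrak a$ for any two such vectors.

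The function $(k,k')$ is real analytic on the connected manifold of pairs of unit tangent vectors, and it is not identically zero. By continuity $k\otimes k'+k'\otimes k\in\mathfrak a$ for all pairs. The vectors $k$ span $\cV_L$, so $\mathfrak a$ contains every symmetric $A$. The elements $\sN\otimes A$ and their conjugates $-\sN^T\otimes A$ generate the symplectic Lie algebra, and the symplectic group is connected.
\end{proof}

Let $\cU_L$ be the real span of the $j_\alpha$ and $y_\alpha$ of degree at most $L$, with the symplectic form $[\cdot,\cdot]$ of \eqref{green}. Taking Cauchy data at radius $r$ is a symplectic isomorphism $C_r:\cU_L\to\mathcal X_L$.

\begin{lemma}\label{transfer}
Let $M$ be a symplectic map of $\cU_L$ and let $\delta>0$. There are a design supported in a spherical shell and trial fields $E_u$, linear in $u\in\cU_L$, such that $E_u=u$ inside the shell, $E_u=Mu$ outside it, and $\cost(E_u)\le\delta|u|$. Either of the following can be arranged:
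\begin{itemize}
\item[(a)] $\epsilon_P>1$ is prescribed, and the shell lies outside a prescribed ball;
\item[(b)] $\epsilon_P$ is large, and the shell lies inside a prescribed ball about the origin.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{asym}, $C_R$ tends to a symplectic isomorphism $C_\infty$ along $R\in2\pi\mathbb N$. Attain $C_\infty MC_\infty^{-1}$ at such a radius and use the inner data $C_Ru$. The outer data are $C_{R'}Mu+o(1)|u|$, and a joining layer removes the error.

(b) Fix a radius $r_0$ inside the ball, and put $\sJ=\mathsf A_1(\pi/2)$. Attain $M'=\sJ^{-1}C_{r_0}MC_{r_0}^{-1}\sJ^{-1}$ with $\epsilon_P=2$ and a small tolerance $\delta'$. With $\lambda=R/r_0$, replace $\epsilon$, $w$, $E$ by
\[
\lambda^2\epsilon(\lambda x),\qquad\lambda^2w(\lambda x),\qquad\lambda^{1/2}E(\lambda x).
\]
The shell now lies in $r_0<r<(1+\delta')r_0$. The cost is unchanged, and the Cauchy data are multiplied by $\Delta=\diag(\lambda^{-1/2},\lambda^{1/2})$.

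Add on each side a quarter wave layer of index $\lambda^{1/2}$, with exact fields and a negligible weight. In the variables $(e,\lambda^{-1/2}p)$, its transfer matrix is $\sJ+O(\lambda^{-1})$ by \eqref{ode}. In the original variables this matrix has both the form $\Delta(\sJ+O(\lambda^{-1/2}))$ and the form $(\sJ+O(\lambda^{-1/2}))\Delta^{-1}$. The three parts together have the transfer matrix $\sJ M'\sJ+o(1)$, and their radii are within $O(\delta')+o(1)$ of $r_0$. A joining layer of fixed thickness removes the remaining error. All permittivities used lie in $\cM(2\lambda^2)$.
\end{proof}

\section{From trial fields to exact solutions}
\label{exact}

The designs just constructed are strongly resonant, so a small residual need not mean a small error. The next lemma shows that it does after a slight real change of the permittivity. The constant is independent of the design.

\begin{lemma}\label{average}
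Let $(\epsilon,w)$ be a design compactly supported in a bounded open set $U$. Let $u_\alpha\in\cH(U)$ and $J_\alpha\in L^2(U)$ be countable families, and suppose that $E_\alpha=u_\alpha+G_0J_\alpha$ has cost $\gamma_\alpha$. There is $t\in[0,1]$ such that $\epsilon_t=\epsilon+twI$ is regular and
\[
\sum_{\alpha,\beta}\big|(T_{\epsilon_t}u_\alpha,u_\beta)-(J_\alpha,u_\beta)\big|\le C\Big(\sum_\alpha\gamma_\alpha^{1/2}\Big)^4,
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Put $\chi_t=\epsilon_t-I$. For $\im t>0$ the real part of $e^{-i(\arg t)/2}\epsilon_t$ is uniformly positive, and for $t$ near $[0,1]$ so is that of $\epsilon_t$. For these $t$ the operator $\mathbb P\epsilon_t\mathbb P$ is invertible on gradients. Then $I+\mathbb P\chi_t$ is invertible, and $I-G_0\chi_t$ is Fredholm of index zero by \eqref{split}.

If $E=G_0J$ with $J=g+\chi_tE$, then
\begin{equation}\label{energy}
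\im(E,\bar g)=(\Gamma J,\bar J)+\im t\int w|E|^2 .
\end{equation}
For $g=0$ and $\im t>0$ this forces $wE=0$, hence $\chi_tE=0$ and $E=0$. By the analytic Fredholm theorem the symmetric operator $G_t=(I-G_0\chi_t)^{-1}G_0$ is analytic in the upper half plane, and at all but finitely many points of $[0,1]$.

For real $\varphi$ put $F(t)=(w^{1/2}\varphi,G_tw^{1/2}\varphi)$. Identity \eqref{energy} gives $\im F\ge0$. At $t=i$ it gives $\|w^{1/2}E\|^2\le|F(i)|\le\|\varphi\|\,\|w^{1/2}E\|$, so $|F(i)|\le\|\varphi\|^2$. The harmonic function $\re(e^{-i\pi/4}F^{1/2})$ is at least $(|F|/2)^{1/2}$, and its value at $i$ dominates the Poisson integral of its boundary values. This is Kolmogorov's argument, and it yields $\int_0^1|F|^{1/2}dt\le C\|\varphi\|$. By polarization,
\begin{equation}\label{kolmogorov}
\int_0^1\big|(w^{1/2}\varphi,G_tw^{1/2}\psi)\big|^{1/2}dt\le C\|\varphi\|^{1/2}\|\psi\|^{1/2}
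\end{equation}
for all complex $\varphi$ and $\psi$.

The residual of $E_\alpha$ is $f_\alpha=J_\alpha-\chi_0E_\alpha$. Put $\sigma_\alpha=twE_\alpha-f_\alpha$. The exact total field for $\epsilon_t$ is $u_\alpha+G_t\chi_tu_\alpha=E_\alpha+G_t\sigma_\alpha$, and the exact current is $J_\alpha+\sigma_\alpha+\chi_tG_t\sigma_\alpha$. Pairing the current with $u_\beta$ gives
\[
\begin{aligned}
d_{\alpha\beta}(t):=(T_{\epsilon_t}u_\alpha,u_\beta)-(J_\alpha,u_\beta)&=(\sigma_\alpha,u_\beta+G_t\chi_tu_\beta)\\
&=(\sigma_\alpha,E_\beta)+(\sigma_\alpha,G_t\sigma_\beta).
\end{aligned}
\]
Both $w^{1/2}E_\alpha$ and $w^{-1/2}f_\alpha$ are independent of $t$ and have norm at most $\gamma_\alpha$. So \eqref{kolmogorov} gives $\int_0^1|d_{\alpha\beta}|^{1/2}dt\le C\gamma_\alpha^{1/2}\gamma_\beta^{1/2}$. Sum over $\alpha$ and $\beta$, choose $t$ for which $\epsilon_t$ is regular and the sum does not exceed its mean, and use $\sum|d_{\alpha\beta}|\le(\sum|d_{\alpha\beta}|^{1/2})^2$.
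\end{proof}

\section{Reduction to a single material}
\label{single}

In this section we replace graded dielectrics by bodies. Consider real symmetric permittivities $\epsilon_n$ and $\epsilon$ that are uniformly bounded and equal $I$ outside a fixed compact subset of $U$. We say that $\epsilon_n\to\epsilon$ {\em stably} if:
\begin{enumerate}
\item the operators $\mathbb P\epsilon_n\mathbb P$ have uniformly bounded inverses on gradients;
\item whenever $E_n\rightharpoonup E$ in $L^2(U)$, with $\curl E_n$ bounded in $L^2_{loc}(U)$ and $\dv\epsilon_nE_n=0$, we have $\epsilon_nE_n\rightharpoonup\epsilon E$.
\end{enumerate}
For uniformly positive permittivities this is implied by convergence in measure. By the div-curl lemma it is also implied by $H$-convergence \cite{Allaire}.

\begin{lemma}\label{stable}
If $\epsilon_n\to\epsilon$ stably and $\epsilon$ is regular, then $\epsilon_n$ is regular for large $n$ and $T_{\epsilon_n}\to T_\epsilon$ in norm.
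\end{lemma}

\begin{proof}
By the first condition and \eqref{split}, $I-G_0\chi_n$ is Fredholm of index zero, and solutions of $(I-G_0\chi_n)E_n=u_n\in\cH(U)$ satisfy
\[
\|E_n\|\le C(\|u_n\|+\|\mathcal K\chi_nE_n\|).
\]
They also satisfy $\curl\curl E_n=\epsilon_nE_n$ in $U$. So if $E_n\rightharpoonup E$ and $u_n\rightharpoonup u$, the second condition gives $\chi_nE_n\rightharpoonup\chi E$ and $(I-G_0\chi)E=u$.

If $\|E_n\|=1$ and $u_n\to0$ along a subsequence, then $E=0$ and $\mathcal K\chi_nE_n\to0$, a contradiction. Thus $\epsilon_n$ is regular and $\|E_n\|\le C\|u_n\|$ for large $n$. The projection onto $\cH(U)$ is compact on currents supported in a fixed compact subset of $U$. Hence $u_n\rightharpoonup u$ implies $T_{\epsilon_n}u_n\to T_\epsilon u$ strongly. Since $T_\epsilon$ is compact, this is convergence in norm.
\end{proof}

For a metal we need a particle that is strongly polarizable and yet has positive electrostatic energy when seen from outside.

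\begin{lemma}\label{particle}
Let $\epsilon_P<0$, $\epsilon_P\ne-1$, and $\eta>0$. There are a smooth open set $P\Subset B_1$, a unit vector $a$, and $c>0$ with the following properties, where $\epsilon$ is given by \eqref{maxwell}. The form $\int\epsilon\nabla\varphi\cdot\nabla\psi$ defines an invertible operator on $H^1_0(B_1)$. Every real solution $\varphi\in H^1(B_1)$ of $\dv\epsilon\nabla\varphi=0$ satisfies
\[
\int_{B_1}\epsilon|\nabla\varphi|^2\ge c\int_{B_1}|\nabla\varphi|^2,\qquad
\Big(\int_{B_1}a\cdot\nabla\varphi\Big)^2\le\eta|B_1|\int_{B_1}\epsilon|\nabla\varphi|^2 .
\]
\end{lemma}

\begin{proof}
For smooth interfaces and $\epsilon_P\neq-1$ the electrostatic transmission problem is Fredholm of index zero, by compactness of the Neumann--Poincar\'e operator. Call a particle nonresonant if this problem is uniquely solvable in $\R^3$. Let $\varphi_u$ be the total potential for a harmonic applied potential $u$. The symmetric form $\cA(u,v)=(\epsilon_P-1)\int_P\nabla\varphi_u\cdot\nabla v$ determines $\varphi_u$ outside any ball about the origin containing the particle:
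\begin{equation}\label{multipole}
\varphi_u=u-\sum_Y(2\ell+1)^{-1}\cA(u,r^\ell Y)\,r^{-\ell-1}Y .
\end{equation}
The sum runs over real orthonormal spherical harmonics.

\noindent Step I. {\em A resonant shell.}

For the shell $t<r<1$, separation of variables turns $u=r^\ell Y$ into $(r^\ell-\alpha_\ell r^{-\ell-1})Y$, where
\[
\begin{aligned}
\alpha_\ell&=\frac{((\ell+1)\epsilon_P+\ell)(1-t^{2\ell+1})}{(\ell+1)(\epsilon_P-1)(\theta_\ell-t^{2\ell+1})},\\
\theta_\ell&=\frac{(\ell\epsilon_P+\ell+1)((\ell+1)\epsilon_P+\ell)}{\ell(\ell+1)(\epsilon_P-1)^2}=1-\Big(4+\frac1{\ell(\ell+1)}\Big)\frac{|\epsilon_P|}{(1+|\epsilon_P|)^2}.
\end{aligned}
\]
The numbers $\theta_\ell$ increase to a limit in $(0,1)$. Choose $k\ge2$ with $\theta_k>0$, and $t_0$ with $t_0^{2k+1}=\theta_k$. Then $\alpha_k$ has a simple pole at $t_0$, while the other $\alpha_\ell$ are analytic and uniformly bounded near $t_0$.

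Let $\mathfrak h_1$ be the space of harmonic functions in $B_2$ modulo constants, with the Dirichlet norm, and let $\Pi$ be the projection onto degree $k$. Take a suitable multiple $\beta$ of $1/\alpha_k$ as the parameter in place of $t$. The form of the shell is then represented on $\mathfrak h_1$ by $\cA_1(\beta)+\Pi/\beta$, with $\cA_1$ analytic near $\beta=0$.

\noindent Step II. {\em Coupling the resonance to a dipole.}

Take a nonresonant shell with $\alpha_1\neq0$, or a solid ball if $\epsilon_P=-1/2$. Scale it by a small factor $\sigma$ and center it at a fixed distant point $x_0$. Let $\mathfrak h_2$ be the corresponding space of harmonic functions in $B_1(x_0)$. There the form of this second particle is $\cA_2=\sigma^3(\mathcal D+o(1))$, where $\mathcal D(u,v)$ is a nonzero multiple of $\nabla u(x_0)\cdot\nabla v(x_0)$.

On $\mathfrak h_1\oplus\mathfrak h_2$ let $V$ be the symmetric off-diagonal operator that takes a polarization in one ball to its potential in the other. Put $\cA_0=\diag(\cA_1,\cA_2)$. Since $(V\cA_0)^2=O(\sigma^3)$, the operator $W=(I-V\cA_0)^{-1}$ exists. The potentials $\psi$ acting on the two particles solve $\psi=u+V(\cA_0+\Pi/\beta)\psi$. Solving first for $\Pi\psi/\beta$, we find that the pair has the form
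\[
\cA=\cA_0W+F^T(\beta-\Sigma)^{-1}F,\qquad F=\Pi W,\quad\Sigma=\Pi WV\Pi .
\]
Here $\Sigma(\beta)$ is a symmetric matrix of order $2k+1$, and $\Sigma$ and $\Sigma'$ are $O(\sigma^3)$.

Each eigenvalue of $\beta-\Sigma(\beta)$ is therefore increasing, with one simple zero $\beta_j=O(\sigma^3)$. Choose corresponding unit null vectors $z_j$, orthogonal when zeros coincide. The identity
\[
(\beta_i-\beta_j)\,z_i\cdot z_j=z_j\cdot(\Sigma(\beta_i)-\Sigma(\beta_j))z_i
\]
shows that they form a basis that is orthonormal up to $O(\sigma^3)$.

For $u_0=x_0\cdot x$ we have $\Pi u_0=0$, and so $F(\beta_j)u_0=\sigma^3(F_1+o(1))$. Here $F_1$ is the part of degree $k$ of the potential of a radial dipole at $x_0$. This dipole is nonzero when $|x_0|$ is large, and then $F_1\neq0$. Fix $\sigma$ small. Then $z_j\cdot F(\beta_j)u_0\neq0$ for some $j$. The pair is nonresonant for $\beta\neq\beta_j$ close to $\beta_j$, and
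\[
\cA=\frac{\cA_*}{\beta-\beta_j}+O(1),\qquad\cA_*\ge0,\quad\cA_*(u_0,u_0)>0 .
\]

\noindent Step III. {\em Scaling.}

Shrinking the pair by a factor $\rho$ replaces $\cA(u,v)$ by $\rho\cA(u(\rho\cdot),v(\rho\cdot))$. Set $\beta=\beta_j+\rho^3/s$ and let $\rho\to0$. On harmonic functions in $B_{1/2}$ the form converges in norm to $s$ times the degree one block of $\cA_*$. Write this limit as $3A$ in the basis $rY$. Choose $s>0$ so that the largest eigenvalue $\gamma$ of the matrix $A\geq0$ is slightly less than one, and let $a\cdot x$ be an eigenfunction.

By \eqref{multipole}, the map $u|_{\partial B_1}\mapsto\varphi_u|_{\partial B_1}$ converges in norm on $H^{1/2}$ to an invertible operator. The limit is $I-A$ in degree one and the identity in the other degrees. So the Dirichlet problem is well posed for small $\rho$. Its Dirichlet-to-Neumann map annihilates constants. It converges in norm to $(I+2A)(I-A)^{-1}$ in degree one and to $\ell$ in degree $\ell\neq1$. This gives the first inequality for small fixed $\rho$, and also
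\[
\int_{B_1}\epsilon|\nabla\varphi|^2\ge\frac{1+2\gamma}{2(1-\gamma)|B_1|}\Big(\int_{\partial B_1}(a\cdot\n)\varphi\Big)^2 .
\]
The second inequality follows when $\gamma$ is close enough to one.
\end{proof}

\begin{theorem}\label{bodies}
Let $\kappa>1$, and let $\epsilon$ be a regular permittivity with values in $\cM(\kappa)$ and with $\epsilon-I$ compactly supported in $U$. Then $T_\epsilon$ is a norm limit of operators $T_P$ of bodies $P\Subset U$ of permittivity $\kappa$. The same holds for bodies of any fixed permittivity $\epsilon_P<0$, $\epsilon_P\ne-1$.
\end{theorem}

\begin{proof}
The field $\epsilon$ is an $H$-limit of two phase fields, and these are limits in measure of fields with smooth interfaces. Lemma \ref{stable} gives the first assertion.

For the second, cover all but a fraction $\eta$ of the unit cube by finitely many disjoint balls. Place in each a scaled and translated copy of the particle of Lemma \ref{particle}, and extend periodically.

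Any potential splits into a sum of functions in $H^1_0$ of the balls and a function that solves the electrostatic equation in each ball. The splitting is bounded, and it is orthogonal for the energy form. By Lemma \ref{particle} the form is invertible on the first summand and coercive on the second, with constants that do not depend on the radii or the number of the balls. Thus the first condition for stable convergence holds for all finite families of such balls in $\R^3$.

The same argument on the torus gives periodic correctors $\varphi_b-b\cdot x$, for $b\in\R^3$. The effective tensor $\epsilon^*$ is symmetric, and $b\cdot\epsilon^*b$ is the energy of $\varphi_b$ on the cube. So $\epsilon^*$ is positive definite. Applying the Cauchy--Schwarz inequality over the balls and their complement, we obtain
\[
1=\int_{[0,1]^3}a\cdot\nabla\varphi_a\le(2\eta)^{1/2}(a\cdot\epsilon^*a)^{1/2}.
\]
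Choose $\eta$ so small that $\kappa^*=\frac13\operatorname{tr}\epsilon^*\ge\kappa$.

Following Schulgasser \cite{Schulgasser}, rotated copies of $\epsilon^*=\diag(e_1,e_2,e_3)$, with $e_1\ge e_2\ge e_3$, can be laminated to give $\kappa^*I$. Indeed, lamination with $\diag(e_3,e_2,e_1)$ normal to the second axis gives $\diag(\kappa^*,e_2,e_1+e_3-\kappa^*)$. A second lamination, normal to the first axis, averages the last two entries.

Since $\cM(\kappa)\subset\cM(\kappa^*)$, repeated use of Lemma \ref{stable} reduces the problem to a regular permittivity that is a rotated copy of $\epsilon^*$ on each of finitely many cubes and $I$ elsewhere. Fill each cube with the rotated periodic array at scale $1/n$, keeping the balls that lie inside it. The first condition for stable convergence was checked above. The second follows from the div-curl lemma, with the scaled functions $\varphi_b$ as test potentials. Lemma \ref{stable} completes the proof.
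\end{proof}

\section{Synthesis of a prescribed response}
\label{synthesis}

In this section we prove Theorems \ref{main}, \ref{glass}, and \ref{greens}. We first reduce to targets of finite rank.

\begin{lemma}\label{finiterank}
The following operators are dense in $\cT(U)$:
\begin{equation}\label{normalform}
T=F(A-iF^T\Gamma F)^{-1}F^T .
\end{equation}
Here $Fz=\sum_{k=1}^Nz_kg_k$ with real $g_k\in\cH(U)$, and $A$ is real, diagonal, and invertible.
\end{lemma}

\begin{proof}
Let $T\in\cT(U)$. Since $\Gamma T$ is compact, $K=T(I-(s-i)\Gamma T)^{-1}$ exists for arbitrarily small real $s$. By \eqref{class}, $K$ is real, symmetric, and compact. Moreover $K(I-i\Gamma K)^{-1}=T(I-s\Gamma T)^{-1}$, which tends to $T$ as $s\to0$. Now replace $K$ by a finite part $FA^{-1}F^T$ of its spectral expansion.
\end{proof}

Next we realize finite rank responses near the origin. Let $b$ and $c$ be real matrices with $N$ rows and with columns indexed by $\alpha$, of which only finitely many are nonzero. Let $A$ be a real symmetric matrix such that $Z=A-icc^T$ and $A+cb^T$ are invertible. We write $cy$ for the vector of fields $\sum_\alpha c_{k\alpha}y_\alpha$, and similarly for $j$ and $h$. Put
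\begin{equation}\label{response}
v=cy-bj,\qquad\Theta u=([v_k,u])_{k=1}^N,\qquad\mathcal R(u,u')=\Theta u\cdot Z^{-1}\Theta u' .
\end{equation}
Thus $\Theta u=(b+ic)s+cg$ for $u=\sum(s_\alpha h_\alpha+g_\alpha j_\alpha)$.

\begin{lemma}\label{realize}
Let $\rho,\eta>0$ and put $d_\alpha=\|j_\alpha\|_{L^2(B_\rho)}$. In each of the following cases there is a regular permittivity $\epsilon$ with values in $\cM(\epsilon_P)$ such that
\[
\sum_{u,u'\in\mathcal I}|(T_\epsilon u,u')-\mathcal R(u,u')|<\eta .
\]
\begin{itemize}
\item[(a)] $\epsilon_P>1$ is prescribed and $\epsilon=I$ in $B_{2\rho}$. The family $\mathcal I$ consists of all the fields $d_\alpha h_\alpha$ and of finitely many $j_\alpha$.
\item[(b)] $b=0$, $\epsilon_P$ is large, and $\epsilon=I$ outside $B_{\rho/2}$. The family $\mathcal I$ consists of all the fields $j_\alpha/d_\alpha$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $L$ larger than every degree occurring in $b$ and $c$, and in case (a) larger than the degrees of the chosen $j_\alpha$. Define $M$ on $\cU_L$ by
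\[
Mu=u+z\cdot v,\qquad(A+cb^T)z=\Theta u .
\]
Since $[v_k,v_l]=(bc^T-cb^T)_{kl}$, we have
\[
[Mu,Mu']-[u,u']=z\cdot\Theta u'-z'\cdot\Theta u+z\cdot(bc^T-cb^T)z'=0 .
\]
So $M$ is symplectic. Take the design of Lemma \ref{transfer} with tolerance $\delta$, outside $B_{3\rho}$ in case (a) and inside $B_{\rho/3}$ in case (b). Add a buffer with $\epsilon=I$ and a small constant weight $w_0$. The buffer is $2\rho<r<3\rho$ in case (a) and $\rho/3<r<\rho/2$ in case (b). By the large order asymptotics of Bessel functions \cite{ColtonKress}, the members of $\mathcal I$ of degree $\ell$ have $H^1$ norm $O(\ell^C2^{-\ell})$ in the buffer.

\noindent Step I. {\em Trial fields for degrees at most $L$.}

For such $u\in\mathcal I$ put $z=Z^{-1}\Theta u$, and
\[
u_{\rm in}=u+z\cdot(b+ic)j,\qquad u_{\rm out}=u+z\cdot ch .
\]
Then $u_{\rm out}-u_{\rm in}=z\cdot v$ and $\Theta u_{\rm in}=(A+cb^T)z$, so $u_{\rm out}=Mu_{\rm in}$. Let $E$ be the trial field that Lemma \ref{transfer} assigns to $u_{\rm in}$, extended by complex linearity. The difference $E-u$ is regular at the origin and outgoing, so it equals $G_0J$ with $J=\cL(E-u)$. By \eqref{green}, $(J,u')=[z\cdot v,u']=\mathcal R(u,u')$ for all $u'\in\mathcal I$.

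In the buffer $E$ has no residual and does not depend on $L$ or $\delta$. It equals $u$ there for all but finitely many $u$.

\noindent Step II. {\em Trial fields for degrees above $L$.}

Put $E=\zeta u$, where the radial cutoff $\zeta$ is zero on the side of the buffer containing the shell and one on the other side. Again $E-u=G_0J$. By \eqref{green}, $(J,u')=\pm[u,u']=0$ for all $u'\in\mathcal I$. This equals $\mathcal R(u,u')$, because $\Theta u=0$.

\noindent Step III. {\em The total cost.}

Summing over $\mathcal I$ gives
\[
\sum\cost(E)^{1/2}\le Cw_0^{1/4}+Cw_0^{-1/4}2^{-L/4}+C_L\delta^{1/2},
\]
with $C$ independent of $w_0$, $L$, and $\delta$. Choose $w_0$ small, then $L$ large, then $\delta$ small, and apply Lemma \ref{average}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For (a) and (b), by Theorem \ref{bodies} and Lemma \ref{finiterank}, it suffices to approximate \eqref{normalform} by operators $T_\epsilon$ with $\epsilon$ taking values in some $\cM(\kappa)$.

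\noindent Step I. {\em Reduction to point multipoles.}

Choose distinct points $x_1,\dots,x_N\in U$. A multipole at $x_k$ is a finite real combination $f_k(u)=\sum_\alpha c_{k\alpha}u_\alpha$ of the coefficients in the local expansion $u=\sum u_\alpha j_\alpha(\cdot-x_k)$. By \eqref{addition} it radiates the field $H_k=\sum_\alpha c_{k\alpha}h_\alpha(\cdot-x_k)$. We choose successively nonzero multipoles $f_k$ that approximate the functionals $(g_k,\cdot)$ on $\cH(U)$ in norm and satisfy
\begin{equation}\label{decouple}
f_k(\re H_l)=0,\qquad l<k .
\end{equation}

To see that this is possible, let $u\in\cH(U)$ be real, and suppose that all multipoles at $x_k$ annihilate $u+\sum_{l<k}\lambda_l\re H_l$. By analyticity this field vanishes on the connected set $U\setminus\{x_1,\dots,x_{k-1}\}$. Since $\re H_l$ is singular at $x_l$, all $\lambda_l$ vanish, and so does $u$. Hence $f\mapsto(f|_{\cH(U)},(f(\re H_l))_{l<k})$ has dense range over the reals. The finitely many conditions \eqref{decouple} can then be met exactly by a small correction. We may therefore assume that $(g_k,\cdot)=f_k$.

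\noindent Step II. {\em Assembly.}

Take small balls $U_k\Subset U$ centered at the $x_k$, with disjoint closures. The fields $j_\alpha/d_\alpha$ form an orthonormal basis of $\cH(B_\rho)$. So Lemma \ref{realize}(b) provides a regular permittivity in $U_k$ whose scattering operator on $\cH(U_k)$ is arbitrarily close in norm to
\[
T_k=(A_{kk}-i|c_k|^2)^{-1}f_k\otimes f_k .
\]
When all $N$ scatterers are present, their currents, projected onto the spaces $\cH(U_k)$, solve
\[
J_k=T_k\Big(u+\sum_{l\ne k}G_0J_l\Big).
\]
We have $|c_k|^2=(F^T\Gamma F)_{kk}$. By \eqref{decouple} and the symmetry of $G_0$, we also have $f_k(H_l)=i(F^T\Gamma F)_{kl}$ for $k\ne l$. With $J_k=z_kf_k$ the system becomes $(A-iF^T\Gamma F)z=F^Tu$. It is uniquely solvable, and it yields the response \eqref{normalform}. The system remains invertible under small norm perturbations of the $T_k$, and its solution varies continuously. The union of the $N$ dielectrics is thus regular, and its scattering operator approximates $T$. This proves (a) and (b).

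\noindent Step III. {\em Fixed positive permittivity.}

Let $\chi=\epsilon_P-1\neq0$ and let $J$ be the current induced in $P$ by $u$. By \eqref{split},
\[
\re(T_Pu,\bar u)=\chi^{-1}\|J\|^2+\|\mathbb PJ\|^2-\re(\mathcal KJ,\bar J).
\]
If $\epsilon_P>1$, the right side is nonnegative for $J$ in a subspace of $L^2(U)$ whose codimension $N_0$ is finite and independent of $P$. So $\re T_P$ has at most $N_0$ negative eigenvalues, and this persists in norm limits. If $0<\epsilon_P<1$, then $\chi^{-1}+1<0$, and the number of positive eigenvalues is bounded in the same way. Let $K$ be a small multiple, of the appropriate sign, of a real projection of rank $N_0+1$. Then $K(I-i\Gamma K)^{-1}\in\cT(U)$ violates the bound. The case $\epsilon_P=1$ is trivial.
\end{proof}

The remaining proofs use the Runge property: if $D$ has connected complement, then every vacuum field $u$ near $D$ is a limit in $L^2(D)$ of finite combinations of the $j_\alpha$. Indeed, suppose that $\varphi\in L^2(D)$ annihilates all the $j_\alpha$. Then $G_0\varphi$ vanishes near infinity by \eqref{addition}, and hence outside $D$. With a cutoff $\zeta$ equal to one near $D$ we get $(\varphi,u)=(G_0\varphi,\cL(\zeta u))=0$.

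\begin{proof}[Proof of Theorem \ref{glass}]
We may assume that $T$ is given by \eqref{normalform}. Let $c$ be a truncation of the matrix $(g_k,j_\alpha)$, so that $cc^T$ approximates $F^T\Gamma F$ and $(cj)_k$ approximates $\im G_0g_k$. By the Runge property, choose $b$ so that $(bj)_k$ approximates $\re G_0g_k$ in $L^2(D)$. Add a small multiple of $I$ to $A$ to make $A+cb^T$ invertible.

Take $\rho\ge n$ with $D\subset B_\rho$. For $\varphi\in L^2(D)$ we have $G_0\varphi=\sum s_\alpha h_\alpha$ outside $B_\rho$, where $s_\alpha=(\varphi,j_\alpha)$ and $|s_\alpha|\le d_\alpha\|\varphi\|$. The vector $\Theta G_0\varphi=((b+ic)j,\varphi)$ approximates $F^TG_0\varphi$ uniformly for $\|\varphi\|\le1$, and $\Theta j_\alpha$ approximates $F^Tj_\alpha$. So $\mathcal R(u,u')$ approximates $(Tu,u')$ on these incident fields.

Apply Lemma \ref{realize}(a), and then Theorem \ref{bodies} in a shell outside $B_\rho$. Letting the errors tend to zero and the number of fields $j_\alpha$ increase, we obtain bodies $P_n$ for which $G_n\to G$ in norm, each row of $\cF_n$ converges in norm, and each entry of $S_n$ converges.

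Since $S_n$ and $S$ are unitary, $S_n\to S$ strongly. Let $\Pi_L$ now denote truncation at degree $L$ in $\ell^2$. By \eqref{optical},
\[
\|(I-\Pi_L)\cF_n\|^2=\|\im G_n-\cF_n^*\Pi_L\cF_n\|\longrightarrow\|(I-\Pi_L)\cF\|^2 .
\]
The limit is small for large $L$ because $\cF$ is compact. Hence $\cF_n\to\cF$ in norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{greens}]
Let $U$ be a ball with $\overline U\cap D=\emptyset$. By Theorems \ref{main} and \ref{glass} it suffices to approximate using elements of $\cT(U)$.

On a smaller neighborhood of $D$, the operators $\re(G-G_0)$ and $\im G\ge0$ are real, symmetric, and compact. Their eigenfunctions with nonzero eigenvalue are vacuum fields. By the spectral theorem, the Runge property, and \eqref{addition}, the operator $G-G_0$ is approximated on $L^2(D)$ by
\[
\sum(X+iY^2-iI)_{\alpha\beta}\,j_\alpha\otimes j_\beta .
\]
Here the sum runs over degrees at most $L$, the matrices $X$ and $Y$ are real and symmetric, and we may assume that $X+2Y$ is invertible. Put
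\[
b=\begin{pmatrix}Y\\I\end{pmatrix},\qquad c=\begin{pmatrix}I\\0\end{pmatrix},\qquad A=\diag\big(0,(X+2Y)^{-1}\big).
\]
Then $(b+ic)^T(A-icc^T)^{-1}(b+ic)=X+iY^2-iI$.

We claim that there are real $g_k\in\cH(U)$ such that $((g_k,j_\alpha))_\alpha$ approximates the $k$th row of $c$ in $\ell^2$, while $\re G_0g_k$ approximates $(bj)_k$ in $L^2(D)$. Suppose that a real pair $(\lambda,\varphi)\in\ell^2\times L^2(D)$ annihilates the data of all real $g\in\cH(U)$. Then $\sum\lambda_\alpha j_\alpha+\re G_0\varphi$ vanishes in $U$, and hence outside $D$. Near infinity this field is $\sum(\lambda_\alpha j_\alpha+(\varphi,j_\alpha)y_\alpha)$. Thus $\lambda=0$ and $(\varphi,j_\alpha)=0$ for all $\alpha$. So the pair annihilates the required data as well, which proves the claim. With these $g_k$ and this $A$, formula \eqref{normalform} defines an element of $\cT(U)$ whose Green operator approximates $G$.

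Finally, the real and imaginary parts of a symmetric unitary operator $S$ are commuting real symmetric operators. Hence $S=e^{iB}$ with $B$ real, symmetric, and bounded. The operators $S_L=\exp(i\Pi_LB\Pi_L)$ are symmetric and unitary, and they converge strongly to $S$. After a small perturbation, $S_L=I+2i\,c^T(A-icc^T)^{-1}c$ for a finite real matrix $c$ and a real invertible diagonal matrix $A$. By the claim, this is a limit of scattering matrices of elements of $\cT(U)$.
\end{proof}

\end{document}
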